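\documentclass[11pt]{amsart}
\usepackage{amsmath,amssymb,amsthm}

\theoremstyle{plain}
\newtheorem{theorem}{Theorem}
\newtheorem{corollary}[theorem]{Corollary}
\newtheorem{lemma}[theorem]{Lemma}

\newcommand{\Z}{\mathbb{Z}}
\newcommand{\Q}{\mathbb{Q}}
\newcommand{\F}{\mathcal{F}}
\newcommand{\G}{\mathcal{G}}
\newcommand{\M}{\mathcal{M}}
\newcommand{\res}[1]{\langle #1\rangle}
\newcommand{\len}[1]{|#1|_1}

\begin{document}

\title[Transcendence measures for Fredholm numbers]{On explicit numbers whose transcendence measure is optimal up to a power of the logarithm}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{abstract}
Let $n\geqslant 1$. Almost every real number $\xi$ satisfies $|P(\xi)|\gg H^{-n}(\log 3H)^{-C}$, for some $C$ and all nonzero integer polynomials $P$ of degree at most $n$ and height $H$; the exponent $n$ is best possible. For $n\geqslant 2$, no transcendental number given by a closed formula appears to have been known to have this property.

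In this paper, we first construct all diagonal type I Hermite--Pad\'e approximants to the first $n$ powers of the Fredholm series $\sum_{k\geqslant 0}z^{(n+1)^k}$, by a recursion which keeps their coefficients polynomially bounded. We then deduce that $\sum_{k\geqslant 0}b^{-(n+1)^k}$ has the above property for every $n\geqslant 1$ and every integer $b\geqslant 2$, and that in general a power of the logarithm is needed. As a consequence, we determine the exponents $w_m$, $w_m^*$ and $\lambda_m$ of $\sum_{k\geqslant 0}b^{-d^k}$ for all $m<d$.
\end{abstract}

\maketitle

\section{Introduction}

For an integer $d\geqslant 2$, the {\em Fredholm series} is
$$\F_d(z):=\sum_{k\geqslant 0}z^{d^k}.$$
Let $b\geqslant 2$ be an integer. The transcendence of $\F_2(1/b)$ was established by Kempner \cite{Kem} in 1916, and that of $\F_d(1/b)$ by Mahler \cite{Mah1} in 1929. Fifty years later, Kmo\v{s}ek \cite{Kmo} and Shallit \cite{Sha} found the continued fraction of $\F_2(1/b)$ and saw that its partial quotients are bounded. So, as far as polynomials of degree one are concerned, this number is as badly approximable as a number can be. We are interested in what happens in higher degrees.

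Write $H(P)$ for the largest modulus of the coefficients of a polynomial $P$. For a transcendental real number $\xi$, {\em Mahler's exponent} $w_n(\xi)$ is the supremum of those $w$ for which infinitely many $P\in\Z[X]$ of degree at most $n$ satisfy $0<|P(\xi)|<H(P)^{-w}$. The box principle gives $w_n(\xi)\geqslant n$. Sprind\v{z}uk proved that equality holds for almost all $\xi$, and Baker \cite{Bak} refined this: for almost all $\xi$ and a suitable $C$, we have
\begin{equation}\label{type}
|P(\xi)|\gg H(P)^{-n}\big(\log 3H(P)\big)^{-C}\qquad(0\neq P\in\Z[X],\ \deg P\leqslant n).
\end{equation}
By a theorem of Bernik \cite{Bern}, any $C>1$ will do. Transcendental numbers satisfying \eqref{type} with $C=0$ were produced through Cantor-type constructions by Badziahin and Velani \cite{BV} for $n=2$, and by Beresnevich \cite{Bere} for all $n$.

It is a long-standing problem, stressed by Lang \cite{Lan}, to prove estimates of this quality for specific numbers. For $n\geqslant 2$ we know of no transcendental number, given by a closed formula, for which \eqref{type} has been proved with any value of $C$. For the number $e$, the classical measures of Popken \cite{Pop} and Mahler \cite{Mah2} lose a factor $H^{c/\log\log H}$. For the numbers $\F_d(1/b)$, the work of Galochkin \cite{Gal} gives $w_n=O(n)$; see \cite{AF} for the current state of transcendence measures for values of Mahler functions.

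We solve the problem of finding such a number in each degree. Here $\|\cdot\|$ is the distance to the nearest integer.

\begin{theorem}\label{main}
Let $n\geqslant 1$ and $b\geqslant 2$ be integers, and let $\xi=\sum_{k\geqslant 0}b^{-(n+1)^k}$. There is an effectively computable $c=c(n,b)>0$ such that
$$|P(\xi)|\geqslant c\,H(P)^{-n}\big(\log 3H(P)\big)^{-4n^2(n+1)}$$
for every nonzero $P\in\Z[X]$ of degree at most $n$, and
$$\max_{1\leqslant i\leqslant n}\|q\xi^i\|\geqslant c\,q^{-1/n}(\log 3q)^{-4(n+1)}$$
for every integer $q\geqslant 1$.
\end{theorem}

We have not tried to optimize the powers of the logarithm. In contrast with the case $n=1$, however, the logarithm in the first estimate cannot in general be removed.

\begin{theorem}\label{sharp}
Let $n\geqslant 2$, let $b$ be a positive integer divisible by every prime $p\leqslant n$, and let $\xi$ be as in Theorem~\ref{main}. If $0<\kappa<\frac{n\log n}{2\log(n+1)}$, then infinitely many $P\in\Z[X]$ of degree at most $n$ satisfy
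$$0<|P(\xi)|<H(P)^{-n}\big(\log 3H(P)\big)^{-\kappa}.$$
\end{theorem}

Theorem~\ref{main} also settles the classical exponents of $\F_d(1/b)$ in all degrees below $d$. Let $w_m^*$ denote Koksma's exponent (see \cite[Chapter 3]{Bug1}), and let $\lambda_m(\xi)$ be the supremum of those $\lambda$ for which $\max_{1\leqslant i\leqslant m}\|q\xi^i\|<q^{-\lambda}$ holds for infinitely many $q$.

\begin{corollary}\label{expo}
Let $b,d\geqslant 2$ be integers and $\xi=\F_d(1/b)$. For $1\leqslant m\leqslant d-1$,
$$w_m(\xi)=w_m^*(\xi)=d-1\qquad\mbox{and}\qquad\lambda_m(\xi)=\frac{d-m}{m}.$$
\end{corollary}

These values were known when $d$ exceeds about $2m$, where the partial sums of the series control everything; see \cite[Chapter 7]{Bug1} and \cite{Sch}. The range in Corollary~\ref{expo} is the largest possible, because $w_m\geqslant m$ and $\lambda_m\geqslant 1/m$. Our method does not determine the exponents for $m\geqslant d$.

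The idea of feeding Pad\'e approximants into a Mahler equation is due to Adamczewski and Rivoal \cite{AR}. Bugeaud \cite{Bug2} combined it with the nonvanishing of Hankel determinants to obtain an exact irrationality exponent, and V\"a\"an\"anen and Wu \cite{VW} used Hermite--Pad\'e approximants in a similar way. The growth of the coefficients of the approximants limits the precision of this approach: even in degree one, the measure of Badziahin and Zorin \cite{BZ} for the Thue--Morse constant loses far more than a power of the logarithm. Our main observation is that for $1,\F_d,\ldots,\F_d^{\,d-1}$ the functional equation generates {\em all} the approximants, by linear combinations whose coefficients come from a fixed finite set. An approximant of degree $M$ is reached in $O(\log M)$ steps, so its coefficients have height $M^{O(1)}$.

From now on $n\geqslant 1$ is fixed, $d:=n+1$ and $\F:=\F_d$. Write $\F(z)^j=\sum_{e\geqslant 0}c_j(e)z^e$. The {\em block Hankel matrix} $\mathbf{H}_N$ is the $nN\times nN$ matrix with entries $c_j(i+a)$, whose rows are indexed by $1\leqslant i\leqslant nN$ and whose columns are indexed by the pairs $(j,a)$ with $1\leqslant j\leqslant n$ and $0\leqslant a<N$.

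The paper is arranged in two parts. Section~\ref{Sec2} contains the construction of the approximants, which yields in particular

\begin{theorem}\label{mainH}
For every $N\geqslant 1$ we have $\det\mathbf{H}_N\neq 0$.
\end{theorem}

\noindent Section~\ref{Sec3} specializes the approximants at integers and contains the proofs of Theorem~\ref{main}, Corollary~\ref{expo} and Theorem~\ref{sharp}.

\section{Block Hankel determinants and the Fredholm series}\label{Sec2}

Every power of $d$ is congruent to $1$ modulo $n$. Hence $x\F(1/x)=\G(x^n)$, where
$$\G(u):=\sum_{k\geqslant 0}u^{-(d^k-1)/n}=1+u^{-1}+u^{-1-d}+\cdots,$$
and this series satisfies
\begin{equation}\label{FE}
\G(u^d)=u\big(\G(u)-1\big).
\end{equation}

Let $\M$ be the set of polynomials in $\Q[u,Y]$ of degree at most $n$ in $Y$. It is a free $\Q[u]$-module with basis $1,Y,\ldots,Y^n$, and the determinant of $n+1$ elements of $\M$ is always taken in this basis. We give the monomial $u^aY^i$ the {\em weight} $na+i$. For nonzero $R\in\M$, the weight of $R$ is the largest weight of a monomial occurring in it. We write $\len{R}$ for the sum of the moduli of all the coefficients of $R$, and $\tau(R)$ for the same sum restricted to the monomials of largest weight.

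For an integer $k$, let $\res{k}\in\{0,\ldots,n\}$ be its residue modulo $d$. For $M\geqslant 0$ and $0\leqslant l\leqslant j\leqslant n$, define the nonzero rational numbers
$$\gamma_l(M,j):=j!\prod_{\substack{0\leqslant m\leqslant j\\ m\neq l}}\frac{1}{\res{M+m}-\res{M+l}}.$$
Finally, put $D:=\operatorname{lcm}(1,\ldots,n)$. We use the bound $D\leqslant 4^n$; see \cite{Han} for the sharper $D<3^n$.

Everything in this paper rests on the following construction.

\begin{theorem}\label{constr}
There are polynomials $R_k,S_k\in\M$ $(k\geqslant 0)$ such that $R_j=Y^j$ for $0\leqslant j\leqslant n$, and
\begin{align}
\label{defS} S_k(u,Y)&=(-u)^{-\res{k}}R_k\big(u^d,u(Y-1)\big)&&(k\geqslant 0),\\
\label{defR} R_{Md+j}&=\sum_{l=0}^{j}\gamma_l(M,j)\,S_{M+l}&&(M\geqslant 0,\ 0\leqslant j\leqslant n).
\end{align}
For $k=Md+j$ with $0\leqslant j\leqslant n$, they have the following properties.
\begin{enumerate}
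\item[(i)] $R_k(0,Y)\equiv Y^j\pmod{Y^{j+1}}$.
\item[(ii)] $R_k(u,\G(u))=\rho_ku^{-M}+O(u^{-M-1})$, where $\rho_k\neq 0$ and $|\rho_k|=|\gamma_0(M,j)\rho_M|$.
\item[(iii)] $R_k$ has weight $M+j$, and $\tau(R_k)=|\gamma_j(M,j)|\,\tau(R_{M+j})$.
\item[(iv)] $\det(R_k,\ldots,R_{k+n})$ is a nonzero rational number.
\item[(v)] If $L\geqslant 0$ is an integer and $k<d^L+n$, then $D^LR_k\in\Z[u,Y]$ and $\len{R_k}\leqslant 4^{nL}$.
\end{enumerate}
\end{theorem}

For example, when $n=2$ the polynomials $R_3,\ldots,R_7$ are
$$1-Y,\quad Y(1-Y),\quad Y^2+u(1-Y),\quad (1-Y)^2,\quad Y-\tfrac12Y^2+\tfrac12u(1-Y).$$

We prepare the proof with two lemmas, one for each of \eqref{defR} and \eqref{defS}.

\begin{lemma}\label{gamma}
Let $M\geqslant 0$ and $0\leqslant j\leqslant n$, and write $\gamma_l=\gamma_l(M,j)$ and $e_l=\res{M+l}$. Then
$$\sum_{l=0}^j\gamma_l(1-Y)^{e_l}\equiv Y^j\pmod{Y^{j+1}},\qquad\sum_{l=0}^j|\gamma_l|\leqslant 2^n,\qquad D\gamma_l\in\Z.$$
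\end{lemma}

\begin{proof}
The integers $e_0,\ldots,e_j$ are distinct. By Lagrange interpolation, if $p(T)$ is a polynomial of degree at most $j$, then $\sum_l\gamma_lp(e_l)$ equals $(-1)^jj!$ times the coefficient of $T^j$ in $p$. The coefficient of $Y^s$ in the first sum of the lemma is $(-1)^s\sum_l\gamma_l\binom{e_l}{s}$. It is therefore $0$ for $s<j$, and $1$ for $s=j$.

If exactly $r$ of the $e_m$ are less than $e_l$, then $\prod_{m\neq l}|e_m-e_l|\geqslant r!\,(j-r)!$, so that $|\gamma_l|\leqslant\binom jr$. Summing over $r$ gives the second assertion.

If $e_0+j\leqslant n$, then $\gamma_l=(-1)^l\binom jl$ is an integer. Otherwise the complement $E$ of $\{e_0,\ldots,e_j\}$ in $\{0,\ldots,n\}$ consists of $n-j$ consecutive integers. The product $\prod_{e\in E}|e-e_l|$ is then a multiple of $(n-j)!$, and so
$$|\gamma_l|=\frac{j!\prod_{e\in E}|e-e_l|}{e_l!\,(n-e_l)!}\in\binom{n}{e_l}\binom nj^{-1}\Z.$$
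Each prime power dividing $\binom nj$ is at most $n$, so $\binom nj$ divides $D$. This proves the last assertion.
\end{proof}

\begin{lemma}\label{subst}
Let $k=Md+j$ with $M\geqslant 0$ and $0\leqslant j\leqslant n$. Suppose that $R\in\M$ has weight $M+j$, that $R(0,Y)\equiv Y^j\pmod{Y^{j+1}}$, and that $R(u,\G(u))=\rho u^{-M}+O(u^{-M-1})$. Then $S:=(-u)^{-j}R(u^d,u(Y-1))$ belongs to $\M$, and
\begin{enumerate}
\item[(a)] $S(0,Y)=(1-Y)^j$;
\item[(b)] $S(u,\G(u))=(-1)^j\rho u^{-k}+O(u^{-k-1})$;
\item[(c)] $S$ has weight $k$, and $\tau(S)=\tau(R)$;
\item[(d)] $\len{S}\leqslant 2^n\len{R}$, and the coefficients of $S$ are integer linear combinations of those of $R$.
\end{enumerate}
\end{lemma}

\begin{proof}
A monomial $u^aY^i$ of $R$ contributes
\begin{equation}\label{mono}
(-1)^ju^{da+i-j}(Y-1)^i
\end{equation}
to $S$. The monomial $Y^j$ has coefficient $1$ in $R$. Every other monomial of $R$ has $a\geqslant 1$ or $i>j$, and hence $da+i-j>0$, because $d>j$. Thus $S\in\M$ and (a) holds. Part (d) is also clear from \eqref{mono}.

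By \eqref{FE} we have $S(u,\G(u))=(-u)^{-j}R(u^d,\G(u^d))$, which gives (b).

The term of largest weight in \eqref{mono} is $\pm u^{da+i-j}Y^i$, and its weight is $d(na+i)-nj$. Distinct pairs $(a,i)$ give distinct monomials $u^{da+i-j}Y^i$. So $S$ has weight $d(M+j)-nj=k$ and $\tau(S)=\tau(R)$.
\end{proof}

The essential point is (a): modulo $u$, the polynomial $S$ retains no information about $R$ other than $j$. This is why the coefficients in \eqref{defR} depend only on $\res{M}$ and $j$.

\begin{proof}[Proof of Theorem \ref{constr}]
For $0\leqslant j\leqslant n$ we have $R_j=Y^j$, $S_j=(1-Y)^j$ and $\gamma_l(0,j)=(-1)^l\binom jl$. So \eqref{defR} and (i)--(iii) hold when $M=0$, with $\rho_j=1$.

Now let $k=Md+j$ with $M\geqslant 1$, and suppose that $R_0,\ldots,R_{k-1}$ have been constructed and satisfy (i)--(iii). As $M+j<k$, Lemma~\ref{subst} applies to $R_M,\ldots,R_{M+j}$. Thus $S_M,\ldots,S_{M+j}$ lie in $\M$, and we define $R_k$ by \eqref{defR}. Property (i) follows from Lemma~\ref{subst}(a) and Lemma~\ref{gamma}. By Lemma~\ref{subst}(b), the series $S_{M+l}(u,\G(u))$ begins with $\pm\rho_{M+l}u^{-M-l}$. So the term $l=0$ dominates, which gives (ii). By Lemma~\ref{subst}(c), the polynomial $S_{M+l}$ has weight $M+l$. So the monomials of largest weight come from the term $l=j$ alone, which gives (iii).

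For (iv), put $\Delta_k(u):=\det(R_k,\ldots,R_{k+n})$, so that $\Delta_0=1$. The linear map $Y^i\mapsto u^i(Y-1)^i$ has determinant $u^{n(n+1)/2}$, and $\res{M}+\cdots+\res{M+n}=n(n+1)/2$. Therefore
\begin{equation}\label{detS}
\det(S_M,\ldots,S_{M+n})=\pm\Delta_M(u^d).
\end{equation}
Let $k=Md+j\geqslant 1$. The polynomials $R_k,\ldots,R_{k+n}$ are
$$R_{Md+i}\quad(j\leqslant i\leqslant n)\qquad\mbox{and}\qquad R_{(M+1)d+i}\quad(0\leqslant i<j).$$
All the coefficients in \eqref{defR} are nonzero. Hence the second family has the same $\Q$-span as $S_{M+1},\ldots,S_{M+j}$. Adjoining $R_{Md+j}$ adds $S_M$ to this span, and adjoining $R_{Md+i}$ for $i=j+1,\ldots,n$ in turn adds $S_{M+i}$. So $R_k,\ldots,R_{k+n}$ are obtained from $S_M,\ldots,S_{M+n}$ by an invertible rational matrix. By \eqref{detS}, $\Delta_k(u)$ is a nonzero rational multiple of $\Delta_M(u^d)$. Since $M<k$, (iv) follows by induction.

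We prove (v) by induction on $L$, the case $L=0$ being clear. Let $L\geqslant 1$ and $Md+j<d^L+n$. Either $M<d^{L-1}$, or $M=d^{L-1}$ and $j<n$. In both cases $M+j<d^{L-1}+n$. By the induction hypothesis and Lemma~\ref{subst}(d), for $0\leqslant l\leqslant j$ we have $D^{L-1}S_{M+l}\in\Z[u,Y]$ and $\len{S_{M+l}}\leqslant 2^n4^{n(L-1)}$. Now (v) follows from \eqref{defR} and Lemma~\ref{gamma}.
\end{proof}

We now return from $\G$ to $\F$. For $M\geqslant 0$ and $0\leqslant j\leqslant n$, put
$$P_{M,j}(x,X):=x^{-j}R_{Md+j}(x^n,xX).$$

\begin{corollary}\label{HP}
Each $P_{M,j}$ is a polynomial of degree $M$ in $x$ and at most $n$ in $X$, with the same list of nonzero coefficients as $R_{Md+j}$. The determinant of $P_{M,0},\ldots,P_{M,n}$ in the basis $1,X,\ldots,X^n$ is a nonzero rational number. Moreover,
$$P_{M,j}\big(x,\F(1/x)\big)=\sum_{e\geqslant nM+j}r_ex^{-e},$$
where $r_{nM+j}=\rho_{Md+j}\neq 0$ and $|r_e|\leqslant n!\,\len{R_{Md+j}}$ for all $e$.
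\end{corollary}

\begin{proof}
A monomial $u^aY^i$ of $R_{Md+j}$ becomes $x^{na+i-j}X^i$. By Theorem~\ref{constr}(i) we have $a\geqslant 1$ or $i\geqslant j$, so the exponent of $x$ is nonnegative; by (iii), its largest value is $M$. In the determinant the powers $x^i$ and $x^{-j}$ cancel, leaving the constant $\Delta_{Md}$. The first term of the series is given by (ii).

If $e$ is written as a sum of $i\leqslant n$ powers of $d$, then each power is used fewer than $d$ times, so this sum is the base $d$ expansion of $e$ up to the order of its terms. Hence $0\leqslant c_i(e)\leqslant n!$, which gives the bound for $r_e$.
\end{proof}

\begin{proof}[Proof of Theorem \ref{mainH}]
Let $V$ be the space of $P\in\Q[x,X]$ with $\deg_xP<N$ and $\deg_XP\leqslant n$; its dimension is $N+nN$. By the {\em order} of $P$ we mean the order of $P(x,\F(1/x))$ as a Laurent series in $1/x$. The elements $x^a$ with $0\leqslant a<N$ have orders $0,-1,\ldots,1-N$. By Corollary~\ref{HP}, the elements $P_{M,j}$ with $0\leqslant M<N$ and $1\leqslant j\leqslant n$ have orders $1,2,\ldots,nN$. These orders are distinct. So these elements form a basis of $V$, and every nonzero element of $V$ has order at most $nN$.

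If $(p_{j,a})$ were a nonzero rational vector in the kernel of $\mathbf{H}_N$, then the series $\sum p_{j,a}x^a\F(1/x)^j$ would have no terms in $x^{-1},\ldots,x^{-nN}$. Subtracting its polynomial part from $\sum p_{j,a}x^aX^j$ would give a nonzero element of $V$ of order greater than $nN$, which is impossible.
\end{proof}

\section{Polynomial approximation at values of the Fredholm series}\label{Sec3}

Throughout this section $b\geqslant 2$ is an integer and $\xi=\F(1/b)$. Implied constants depend only on $n$ and $b$, and are effective.

\begin{lemma}\label{basis}
Let $M\geqslant 1$ and $K_M:=(d^2M)^{4n}$. There are linearly independent $A_0,\ldots,A_n\in\Z[X]$ of degree at most $n$ such that
$$H(A_j)\leqslant K_Mb^M\qquad\mbox{and}\qquad|A_j(\xi)|\leqslant 2\,n!\,K_Mb^{-nM}\qquad(0\leqslant j\leqslant n).$$
\end{lemma}

\begin{proof}
Let $L$ be the least integer with $d^L>Md$. Then $d^L\leqslant d^2M$, and so
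$$(4^nD)^L\leqslant 2^{4nL}\leqslant d^{4nL}\leqslant K_M.$$
Put $A_j(X):=D^LP_{M,j}(b,X)$. Since $Md+j<d^L+n$, the assertions follow from Theorem~\ref{constr}(v) and Corollary~\ref{HP}, together with $\sum_{e\geqslant nM}b^{-e}\leqslant 2b^{-nM}$.
\end{proof}

To pass from small independent linear forms to a lower bound, we use the classical determinant argument of Siegel and Mahler (see \cite{Mah2}).

\begin{proof}[Proof of Theorem \ref{main}]
Let $P\in\Z[X]$ be nonzero, of degree at most $n$ and height $H$. Let $M$ be the least positive integer such that
\begin{equation}\label{choice}
b^M\geqslant 4n\,(n!)^2K_M^n\,H,
\end{equation}
and write $K=K_M$. By minimality $b^M\ll K^nH$, and therefore $M\ll\log 3H$.

We can choose $n$ of the polynomials $A_j$ of Lemma~\ref{basis} which, together with $P$, are linearly independent. The determinant of their coefficients is a nonzero integer. To the column of constant terms we add $\xi^i$ times the column of coefficients of $X^i$, for $i=1,\ldots,n$. That column now holds the values of the polynomials at $\xi$, and expanding along it gives
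$$1\leqslant n!\,\Big(|P(\xi)|\,(Kb^M)^n+n\cdot 2\,n!\,Kb^{-nM}\cdot H\,(Kb^M)^{n-1}\Big).$$
The second summand contributes $2n\,(n!)^2K^nHb^{-M}$, which is at most $1/2$ by \eqref{choice}. Hence
$$|P(\xi)|\gg K^{-n}b^{-nM}\gg H^{-n}K^{-n(n+1)}\gg H^{-n}(\log 3H)^{-4n^2(n+1)}.$$

For the second estimate, put $\eta:=\max_{1\leqslant i\leqslant n}\|q\xi^i\|$ and $p_0:=q$, and let $p_i$ be an integer nearest to $q\xi^i$. This time let $M$ be the least positive integer with $b^{nM}\geqslant 4\,n!\,K_Mq$, and again write $K=K_M$. Then $b^M\ll(Kq)^{1/n}$ and $M\ll\log 3q$. Since the $A_j$ are linearly independent, one of them, say $A=\sum a_iX^i$, satisfies $\sum a_ip_i\neq 0$. Thus
$$1\leqslant\Big|\sum_{i=0}^na_ip_i\Big|\leqslant q\,|A(\xi)|+nH(A)\,\eta\leqslant\frac12+nKb^M\eta,$$
and so $\eta\gg q^{-1/n}K^{-1-1/n}\gg q^{-1/n}(\log 3q)^{-4(n+1)}$.
\end{proof}

For the exponents $\lambda_m$ we rely on the following inequality.

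\begin{lemma}[Badziahin and Bugeaud \cite{BB}]\label{goingup}
For every transcendental real number $\zeta$ and every $m\geqslant 1$, we have $(m+1)\big(1+\lambda_{m+1}(\zeta)\big)\geqslant m\big(1+\lambda_m(\zeta)\big)$.
\end{lemma}

\begin{proof}[Proof of Corollary \ref{expo}]
Let $n=d-1$ and $1\leqslant m\leqslant n$. The partial sums of $\xi$ are fractions $p/q$ with $q=b^{d^k}$ and $0<\xi-p/q\leqslant 2q^{-d}$. So $w_1(\xi)\geqslant n$. By the standard relations between the exponents \cite[Chapter 3]{Bug1} and Theorem~\ref{main},
$$n\leqslant w_1(\xi)=w_1^*(\xi)\leqslant w_m^*(\xi)\leqslant w_m(\xi)\leqslant w_n(\xi)\leqslant n.$$
The same fractions give $\|q^m\xi^i\|\ll q^{m-d}$ for $1\leqslant i\leqslant m$, so that $\lambda_m(\xi)\geqslant(d-m)/m$. In the other direction, Theorem~\ref{main} gives $\lambda_n(\xi)\leqslant 1/n$, and then Lemma~\ref{goingup} gives $m(1+\lambda_m(\xi))\leqslant n(1+\lambda_n(\xi))\leqslant d$.
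\end{proof}

\begin{proof}[Proof of Theorem \ref{sharp}]
We look for indices $k$ at which $\tau(R_k)$ is small while $\rho_k$ stays bounded. Define
$$M_0:=0,\qquad M_m:=d^2M_{m-1}+n,\qquad k_m:=dM_m+1.$$
Then $k_m=(d^{2m+1}+1)/(d+1)\leqslant d^{2m}$. For $m\geqslant 1$ we have $M_m+1=dk_{m-1}$ and $\res{M_m}=n$, so that $|\gamma_0(M_m,1)|=|\gamma_1(M_m,1)|=1/n$. Also $\gamma_0(M,0)=1$ and $\gamma_0(dM,n)=1$ for all $M$. Parts (ii) and (iii) of Theorem~\ref{constr} now give
\begin{gather*}
\tau(R_{k_m})=\tfrac1n\,\tau(R_{dk_{m-1}})=\tfrac1n\,\tau(R_{k_{m-1}}),\\
|\rho_{k_m}|=\tfrac1n\,|\rho_{M_m}|,\qquad|\rho_{M_m}|=|\rho_{dM_{m-1}}|=|\rho_{M_{m-1}}|.
\end{gather*}
Hence $\tau(R_{k_m})=n^{-m}$ and $|\rho_{k_m}|=1/n$.

Fix $m\geqslant 1$, and write $k=k_m$ and $S=S_k=R_{dk}$. By Lemma~\ref{subst} and Theorem~\ref{constr}(v), the polynomial $S$ has weight $k$, and
$$\tau(S)=n^{-m},\qquad S(0,Y)=1-Y,\qquad D^{2m}S\in\Z[u,Y],\qquad\len{S}\leqslant 2^{n+4nm}.$$
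Let $\ell$ be the least integer with $d^\ell\geqslant 6nm$, and put
$$x:=b^{d^\ell},\qquad s:=\sum_{0\leqslant i<\ell}b^{-d^i},\qquad Q_m(X):=S\big(x^n,x(X-s)\big)=P_{k,0}(x,X-s).$$
Since $x\geqslant 2^{6nm}$, we have $\len{S}/x\leqslant n^{-m}$. Each prime factor of $D$ divides $b$ and occurs in $D$ with exponent at most $n$, so $D^{2m}$ divides $x$. As $S(0,Y)\in\Z[Y]$ and $xs\in\Z$, it follows that $Q_m\in\Z[X]$. The determinant statement in Corollary~\ref{HP} shows that $Q_m\neq 0$.

Since $0<s<1$, a monomial of weight $w$ becomes a polynomial in $X$ of height at most $2^nx^w$. Therefore
$$H(Q_m)\leqslant 2^n\big(\tau(S)x^k+\len{S}\,x^{k-1}\big)\leqslant 2^{n+1}n^{-m}x^k.$$
Also $\xi-s=\F(1/x)$ and $|\rho_{dk}|=|\rho_k|\leqslant 1$, so Corollary~\ref{HP} gives
$$|Q_m(\xi)|\leqslant x^{-nk}\big(1+2\,n!\,\len{S}/x\big)\ll x^{-nk}.$$
We conclude that
$$H(Q_m)^n\,|Q_m(\xi)|\ll n^{-nm}\qquad\mbox{and}\qquad\log 3H(Q_m)\ll kd^\ell\ll m\,d^{2m}.$$
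The hypothesis on $\kappa$ says that $d^{2\kappa}<n^n$. So $H(Q_m)^n|Q_m(\xi)|(\log 3H(Q_m))^{\kappa}$ tends to $0$ as $m\to\infty$. This quantity is never zero, by Theorem~\ref{main}. Hence infinitely many of the $Q_m$ are distinct, and the theorem is proved.
\end{proof}

\begin{thebibliography}{Mah2}

\bibitem[AF]{AF}
B.~Adamczewski and C.~Faverjon, \emph{A Liouville-type inequality for values of Mahler M-functions}, arXiv:2604.08208 (2026).

\bibitem[AR]{AR}
B.~Adamczewski and T.~Rivoal, \emph{Irrationality measures for some automatic real numbers}, Math. Proc. Cambridge Philos. Soc. \textbf{147} (2009), 659--678.

\bibitem[BB]{BB}
D.~Badziahin and Y.~Bugeaud, \emph{On simultaneous rational approximation to a real number and its integral powers, II}, New York J. Math. \textbf{26} (2020), 362--377.

\bibitem[BV]{BV}
D.~Badziahin and S.~Velani, \emph{Badly approximable points on planar curves and a problem of Davenport}, Math. Ann. \textbf{359} (2014), 969--1023.

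\bibitem[BZ]{BZ}
D.~Badziahin and E.~Zorin, \emph{On irrationality measure of Thue--Morse constant}, arXiv:1707.06677 (2017).

\bibitem[Bak]{Bak}
A.~Baker, \emph{On a theorem of Sprind\v{z}uk}, Proc. Roy. Soc. London Ser. A \textbf{292} (1966), 92--104.

\bibitem[Bere]{Bere}
V.~Beresnevich, \emph{Badly approximable points on manifolds}, Invent. Math. \textbf{202} (2015), 1199--1240.

\bibitem[Bern]{Bern}
V.~I. Bernik, \emph{On the exact order of approximation of zero by values of integral polynomials} (Russian), Acta Arith. \textbf{53} (1989), 17--28.

\bibitem[Bug1]{Bug1}
Y.~Bugeaud, \emph{Approximation by algebraic numbers}, Cambridge Tracts in Mathematics, vol.~160, Cambridge University Press, 2004.

\bibitem[Bug2]{Bug2}
Y.~Bugeaud, \emph{On the rational approximation to the Thue--Morse--Mahler numbers}, Ann. Inst. Fourier (Grenoble) \textbf{61} (2011), 2065--2076.

\bibitem[Gal]{Gal}
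A.~I. Galochkin, \emph{A transcendence measure for the values of functions satisfying certain functional equations} (Russian), Mat. Zametki \textbf{27} (1980), 175--183.

\bibitem[Han]{Han}
D.~Hanson, \emph{On the product of the primes}, Canad. Math. Bull. \textbf{15} (1972), 33--37.

\bibitem[Kem]{Kem}
A.~J. Kempner, \emph{On transcendental numbers}, Trans. Amer. Math. Soc. \textbf{17} (1916), 476--482.

\bibitem[Kmo]{Kmo}
M.~Kmo\v{s}ek, \emph{Continued fraction expansions of some irrational numbers} (Polish), Master's thesis, University of Warsaw, 1979.

\bibitem[Lan]{Lan}
S.~Lang, \emph{Report on diophantine approximations}, Bull. Soc. Math. France \textbf{93} (1965), 177--192.

\bibitem[Mah1]{Mah1}
K.~Mahler, \emph{Arithmetische Eigenschaften der L\"osungen einer Klasse von Funktionalgleichungen}, Math. Ann. \textbf{101} (1929), 342--366.

\bibitem[Mah2]{Mah2}
K.~Mahler, \emph{Zur Approximation der Exponentialfunktion und des Logarithmus. I}, J. Reine Angew. Math. \textbf{166} (1932), 118--136.

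\bibitem[Pop]{Pop}
J.~Popken, \emph{Zur Transzendenz von $e$}, Math. Z. \textbf{29} (1929), 525--541.

\bibitem[Sch]{Sch}
J.~Schleischitz, \emph{On the spectrum of Diophantine approximation constants}, Mathematika \textbf{62} (2016), 79--100.

\bibitem[Sha]{Sha}
J.~Shallit, \emph{Simple continued fractions for some irrational numbers}, J. Number Theory \textbf{11} (1979), 209--217.

\bibitem[VW]{VW}
K.~V\"a\"an\"anen and W.~Wu, \emph{On linear independence measures of the values of Mahler functions}, Proc. Roy. Soc. Edinburgh Sect. A \textbf{148} (2018), 1297--1311.

\end{thebibliography}

\end{document}
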